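# The Cartier transform modulo $p^n$ and de Rham complexes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu lifted the Cartier transform of Ogus–Vologodsky to an equivalence of categories modulo $p^n$, and left open its compatibility with de Rham complexes. For $p$ odd and coefficients of level $\ell$, we prove this compatibility for every $n$, in any $p-1-\ell$ consecutive degrees, without a lifting of Frobenius. We show that this range is optimal for every $\ell$. Modulo $p$ we obtain one more degree, which extends Drinfeld's refinement of the Deligne–Illusie theorem to nilpotent coefficients. We also remove the smoothness hypothesis from Xu's equivalence.

## 1. Introduction

Let $k$ be a perfect field of characteristic $p$, let $W=W(k)$ and $W_n=W/p^n$. A prime denotes base change by the Frobenius of $k$ or $W$.

Xu's main theorem [Xu, 9.12] is an equivalence, for a smooth $k$-scheme $X$, between the quasi-coherent $p^n$-torsion crystals on Oyama's two sites. Let $\mathfrak X$ be a smooth formal $W$-scheme of finite type lifting $X$. The equivalence then gives a functor $C$ from $p^n$-torsion modules on $\mathfrak X'$ with $\mathcal R$-stratification to modules with integrable connection on $\mathfrak X$. An $\mathcal R$-stratification is a $p$-connection $\theta$ together with operators playing the role of $\theta^I/I!$. For $n=1$, $C$ is the inverse Cartier transform of [OV]. Put
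$$\mathrm{DR}'(E)=(E\otimes\Omega^\bullet_{\mathfrak X'},\theta),\qquad \mathrm{DR}(CE)=(CE\otimes\Omega^\bullet_{\mathfrak X},\nabla).$$
The theory of Ogus and Vologodsky also compares these two complexes. Xu leaves open how to do this modulo $p^n$ [Xu, Remark 14.19].

### Previous results

*Modulo $p$.*

- If $\theta$ is nilpotent of level $\le\ell$, the truncations $\tau_{\le p-1-\ell}$ of the two complexes agree [OV, §2.5]. This extends [DI].
- For trivial coefficients, the truncations $\tau_{[a,b]}$ agree when $b-a\le p-1$. This is due to Drinfeld, with proofs in [BL], [LM], [Og]. The range $b-a\le p-2$ is in [AS]. Petrov [Pe] showed that the full complexes can differ in dimension $p+1$.
- With coefficients, Zhang [Zh] treats $b-a=1$ for $\ell<p-2$. He asks whether the comparison holds for $b-a=p-1-\ell$ [Zh, Question 1.1].

*Modulo $p^n$.*

- Comparisons are known when Frobenius lifts [Sh], [Og], or lifts modulo $p^2$ [Wa], [Yu].
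- For the $p$-connections attached to Fontaine modules of length $\ell$, the cohomology groups agree in degrees $\le p-2-\ell$, and in all degrees if $\dim X\le p-1-\ell$. See [FM], [Fa] and [Xu, §14]. Zhang [Zh] treats Fontaine modules under splitting hypotheses on $\Omega^1$, and compares the full complexes on products of curves.
- Bhatt, Heuer, Petrov and Vologodsky announce an equivalence between prismatic crystals and $p$-connections up to a gerbe twist [Bh, Theorem 5.1.11]. Our results concern the untwisted complexes.

### New results

Modules of *level $\ell$ modulo $p^n$* are defined in §2. They include $M/p^n$ for every $p$-torsion-free module $M$ with integrable $p$-connection whose Higgs field modulo $p$ is nilpotent of level $\le\ell\le p-3$. For $\ell=p-2$ a convergence condition is added. They also include the torsion modules attached in [Xu, §13] to filtered connections of length $\le \ell$. No filtration or Frobenius structure is required in general.

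**Theorem 1.** *Let $p$ be odd, $0\le\ell\le p-2$ and $n\ge1$. Let $E$ be a module of level $\ell$ modulo $p^n$.*

*(a) For all $a\le b$ with $b-a\le p-2-\ell$, there is a canonical isomorphism*
$$\tau_{[a,b]}\mathrm{DR}'(E)\simeq\tau_{[a,b]}\mathrm{DR}(CE)\quad\text{in }D(X,W_n).$$
*It is functorial in $E$. Wherever Frobenius lifts, it is induced by the local map (2.2) below.*

*(b) If $\dim X\le p-1-\ell$, then $\mathrm{DR}'(E)\simeq\mathrm{DR}(CE)$.*

For example, $\tau_{[a,a+p-2]}(\Omega^\bullet_{\mathfrak X'}/p^n,\,pd)\simeq\tau_{[a,a+p-2]}(\Omega^\bullet_{\mathfrak X}/p^n,\,d)$ for all $a$ and $n$.

The range is one degree shorter than that of Ogus and Vologodsky. This loss is unavoidable, so the literal extension of their theorem modulo $p^n$ is false.

**Theorem 2.** *Let $p$ be odd, $k=\overline{\mathbb F}_p$, $0\le\ell\le p-2$ and $r=p-1-\ell$. There are a smooth projective $\mathfrak X/W$ of relative dimension $p-\ell$ and a vector bundle $M$ with integrable $p$-connection on $\mathfrak X'$, with every $M/p^n$ of level $\ell$, such that for $E=M/p^p$*
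$$\operatorname{length}_W H^r(X,\mathrm{DR}'(E))>\operatorname{length}_W H^r(X,\mathrm{DR}(CE)).$$
*Thus both bounds in Theorem 1 are optimal, for every odd $p$ and every $\ell$.*

Modulo $p$ the extra degree is available in every window. This answers Zhang's question for the full de Rham and Higgs complexes, without boundary divisor or exponential twist.

**Theorem 3.** *Let $p$ be any prime. Let $X/k$ be smooth of finite type, with a lifting of $X'$ to $W_2$. Let $E$ be a Higgs module on $X'$, nilpotent of level $\le\ell\le p-1$, with inverse Cartier transform $CE$. Then*
$$\tau_{[a,b]}\mathrm{DR}'(E)\simeq\tau_{[a,b]}\mathrm{DR}(CE)\quad\text{in }D(\mathcal O_{X'})\qquad\text{whenever } b-a\le p-1-\ell.$$
*If $\dim X\le p-\ell$, the full complexes are isomorphic.*

Finally, the equivalence itself does not need smoothness.

**Theorem 4.** *Xu's Cartier equivalence [Xu, 9.12] and his equivalence of fppf topoi [Xu, 9.2] hold for every $k$-scheme locally of finite type.*

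The proof of Theorem 1 uses a $p$-adic version of the filtered double complex of [OV, §2.5], built on a dilatation as in the work of Oyama and Xu. The use of Kodaira–Spencer maps to detect a failure in weight $p$, in Theorem 2, is inspired by [Pe].

## 2. Coefficients

We view all sheaves on the topological space of $X$. Write $\mathcal O,\Omega$ for the structure sheaf and the de Rham algebra of $\mathfrak X$, and $\mathcal O',\Omega'$ for those of $\mathfrak X'$.

A *chart* is an affine open set with a lifting $F:\mathfrak X\to\mathfrak X'$ of relative Frobenius and étale coordinates $t_1,\dots,t_d$ on $\mathfrak X'$. Put $\zeta_i=p^{-1}d(F^*t_i)$ and $\theta=\sum\theta_i\,dt_i$. We write $v$ for the $p$-adic valuation and $z^{[I]}=z^I/I!$. Until the end of §4, $p$ is odd.

### The functor $C$

We recall its description from [Xu, 8.10, 9.17–9.23]. In coordinates, an $\mathcal R$-stratification on a $p^n$-torsion module $E$ is given by operators $D_I$ with $I!\,D_I=\theta^I$. Locally, almost all of them kill any given section.

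If two morphisms $f,g$ from a flat formal $W$-scheme to $\mathfrak X'$ agree modulo $p$, there is a Taylor isomorphism
$$g^*E\to f^*E,\qquad g^*x\mapsto\sum_I\Big(\frac{g^*t-f^*t}{p}\Big)^If^*(D_Ix).\tag{2.1}$$
These isomorphisms are transitive and independent of the coordinates.

On a chart, $CE$ is $F^*E$ with $\nabla(F^*x)=\sum F^*(\theta_ix)\otimes\zeta_i$. These local modules are glued by (2.1). The functor $C$ commutes with tensor products. It also commutes with pull-back along smooth morphisms and along closed immersions of smooth formal schemes, since local Frobenius liftings can then be chosen compatibly.

On a chart there is a morphism of complexes
$$s_F:\mathrm{DR}'(E)\to\mathrm{DR}(CE),\qquad x\otimes dt_J\mapsto F^*x\otimes\zeta_J.\tag{2.2}$$
It is a quasi-isomorphism if the Higgs field on $E/p$ is nilpotent. For $pE=0$ this is [Xu, 6.5]. The general case follows from the filtration by the $p^iE$, because $F$ is flat.

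### Level

Let $\mathcal D_{\le m}$ be the $\mathcal O'$-span of the operators $\partial^I$ with $|I|\le m$, and let $\mathcal D=\bigcup\mathcal D_{\le m}$. These sheaves do not depend on coordinates. Fix $0\le\ell\le p-2$. The function $w(m)=m-\lfloor m/(\ell+1)\rfloor$ is nondecreasing and subadditive, so
$$\mathcal D_\ell=\sum_m p^{w(m)}\mathcal D_{\le m}$$
is a ring. It has the $\mathcal O'$-basis $p^{w(|I|)}\partial^I$. It is generated by $\mathcal O'$, the $\theta_i=p\partial_i$, and the $\theta^I/p$ with $|I|=\ell+1$.

For $0\le j\le p-1$ put
$$e_j(m)=\max\Big(0,\Big\lceil\frac{m-j}{p-1}\Big\rceil\Big).$$
This is nondecreasing in $m$. The definition and Legendre's formula give
$$e_{j+1}(m+1)=e_j(m),\qquad v(I!)\le e_{p-1}(|I|)\le e_\ell(|I|)\le\Big\lfloor\frac{|I|}{\ell+1}\Big\rfloor.\tag{2.3}$$
Hence $L_I=\theta^I/p^{e_\ell(|I|)}$ lies in $\mathcal D_\ell$, and $D_I=\theta^I/I!$ is a $\mathbb Z_p$-multiple of $L_I$.

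**Definition.** A *module of level $\ell$ modulo $p^n$* is a left $\mathcal D_\ell/p^n$-module such that, in every coordinate system, each local section is locally killed by almost all $L_I$. A *lattice of level $\ell$* is a $p$-torsion-free $\mathcal D_\ell$-module $M$ such that every $M/p^n$ has this property.

If $\ell\le p-3$, the condition on the $L_I$ is automatic, since $L_I\to0$ $p$-adically in $\mathcal D_\ell$.

**Examples.**

1. A $p$-torsion-free $\mathcal D_\ell$-module is the same as a $p$-torsion-free module $M$ with integrable $p$-connection satisfying $\theta^IM\subset pM$ for $|I|=\ell+1$.
2. Let $N$ be a $p^n$-torsion module with integrable connection and a Griffiths-transversal filtration, with $N^i=N$ for $i\le0$ and $N^{\ell+1}=0$. The module $\widetilde N$ of [Xu, 13.2] is the quotient of $\bigoplus_{i\in\mathbb Z}N^i$ by the relations $(x)_{i-1}=p(x)_i$. It has level $\ell$: for $P\in\mathcal D_{\le m}$, let $p^{w(m)}P$ send $(x)_i$ to $(Px)_{i-w(m)}$.

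**Lemma 2.1.** *Every local section $x$ of a module $E$ of level $\ell$ lies, locally, in the image of a $\mathcal D_\ell$-linear map from a lattice.*

*Proof.* If $\ell\le p-3$, use $\mathcal D_\ell$ itself.

Let $\ell=p-2$. Then $\ell\ge1$ and $L_I=p^{w(|I|)}\partial^I$. The span $\mathcal J_m$ of the $L_I$ with $|I|\ge m$ is a left ideal, and it kills $x$ for large $m$. The quotient $\mathcal D_\ell/\mathcal J_m$ is free over $\mathcal O'$.

If $\widetilde L_I$ is formed in any coordinate system and $P\in\mathcal D_\ell$, then $\widetilde L_IP\in p^{w(|I|)}\mathcal D$. For $|I|\ge m$, its image in $\mathcal D_\ell/\mathcal J_m$ is therefore divisible by $p^{w(|I|)-w(m)}$. Since $w(|I|)\to\infty$, this quotient is a lattice. ∎

We use this together with the following *cancellation principle*. Let $M$ be a lattice, and let $(y_n)$ be a compatible system of sections of $M/p^n$ or of $F^*M/p^n$. If a fixed nonzero $c\in\mathbb Z_p$ kills every $y_n$, then every $y_n$ is zero. This holds because $M$ and $F^*M$ have no $p$-torsion.

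For instance, the $D_I\in\mathcal D_\ell$ satisfy the Leibniz rule and $D_ID_J=\binom{I+J}{I}D_{I+J}$. So they define an $\mathcal R$-stratification on $E$ in each coordinate system. Two such stratifications induce the same $p$-connection. Written in the same coordinates, their $I$-th operators therefore agree after multiplication by $I!$. By Lemma 2.1 and cancellation they are equal. Thus $E$ has a canonical $\mathcal R$-stratification, $CE$ is defined, and $s_F$ is a quasi-isomorphism.

## 3. A filtration on the space of Frobenius liftings

For a flat formal $W$-scheme $\mathfrak T$ over $\mathfrak X$, consider the $W$-morphisms $\mathfrak T\to\mathfrak X'$ lifting $\mathfrak T_k\to X\to X'$. On a chart these are given by $t_i\mapsto F^*t_i+pz_i$, with arbitrary functions $z_i$. So this functor is represented by a smooth formal scheme $\mathfrak L$, with maps $q:\mathfrak L\to\mathfrak X$ and $q':\mathfrak L\to\mathfrak X'$.

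Put $\mathcal A=q_*\mathcal O_{\mathfrak L}$. On a chart, $\mathcal A$ is the $p$-adic completion of $\mathcal O[z_1,\dots,z_d]$, and
$$p^{-1}q'^*dt_i=\zeta_i+dz_i.\tag{3.1}$$
Sending an $i$-form $\omega\in\Omega'$ to $p^{-i}q'^*\omega$ thus identifies the de Rham algebra of $\mathfrak L$ with $\Omega\otimes_{\mathcal O}\mathcal A\otimes_{\mathcal O'}\Omega'$.

**Lemma 3.1.** *For $0\le j\le p-1$, the subsheaf*
$$\mathcal A_j=\Big\{\sum_I a_I\,p^{e_j(|I|)}z^{[I]}:\ a_I\in\mathcal O,\ a_I\to0\Big\}\subset\mathcal A$$
*is independent of the chart and is stable under multiplication by $\mathcal O'$.*

*Proof.* Adjoin $\pi$ with $\pi^{p-1}=p$. Let $\mathcal P\subset\mathcal A[\pi]$ consist of the series $\sum a_I(\pi z)^{[I]}$ with $a_I\in\mathcal O[\pi]$ and $a_I\to0$. This is a $p$-completed divided power polynomial ring. Since $\pi$ has divided powers, the ideal $\mathcal I\subset\mathcal P$ defined by $a_0\in\pi\mathcal O[\pi]$ has divided powers.

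For $g\in\mathcal O'$, Taylor's formula reads
$$q'^*g=\sum_JF^*(\partial^Jg/J!)\,(pz)^J.$$
It shows that $q'^*g\in\mathcal P$. It also shows that $\pi(q'^*g-\widetilde F^*g)/p\in\mathcal I$ for every Frobenius lifting $\widetilde F$. So the variables $\widetilde z_i$ of any other chart satisfy $\pi\widetilde z_i\in\mathcal I$, and their divided powers $(\pi\widetilde z)^{[I]}$ lie in $\mathcal P$. By completeness and symmetry, $\mathcal P$ is independent of the chart.

Finally, $\mathcal O[1/p]\cap\pi^m\mathcal O[\pi]=p^{\lceil m/(p-1)\rceil}\mathcal O$. Comparing coefficients and using (2.3) gives $\mathcal A_j=\mathcal A\cap\pi^{-j}\mathcal P$. Both assertions follow. ∎

Put $\mathcal C_j=\Omega\otimes_{\mathcal O}\mathcal A_j\otimes_{\mathcal O'}\Omega'$. By (3.1), on a chart $\mathcal C_j$ is the completed tensor product of $\Omega$ with the complex
$$\bigoplus_{I,J}\mathbb Z_p\cdot p^{e_j(|I|)}z^{[I]}dz_J.$$
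We obtain differential graded $\Omega$-modules $\Omega\subset\mathcal C_0\subset\dots\subset\mathcal C_{p-1}$.

A local Frobenius lifting $F$ is a section of $q$. It gives a retraction $\varepsilon_F:\mathcal C_j\to\Omega$, which sets $z$ and $dz$ equal to zero. Let $\mathcal Q_j=\mathcal Hom^\bullet_\Omega(\mathcal C_j,\Omega)$ be the complex of sheaves of graded $\Omega$-linear maps. It is bounded.

**Lemma 3.2.** *Let $j\le p-2$.*

1. *The restriction $\mathcal Q_{j+1}\to\mathcal Q_j$ is zero on cohomology sheaves of negative degree.*
2. *On a chart, every cycle $f\in\mathcal Q_{j+1}^0$ with $f(1)=1$ restricts to a cycle homotopic to $\varepsilon_F$.*

*Proof.* Use the homotopy $h$ of the divided power Poincaré lemma. In one variable it is $z^{[m]}dz\mapsto z^{[m+1]}$. In several variables it is the usual homotopy on a tensor product. It sends $z^{[I]}dz_J$ either to zero or to a monomial $\pm z^{[I']}dz_{J'}$ with $|I'|=|I|+1$.

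Since $e_{j+1}(m+1)=e_j(m)$, it extends to a graded $\Omega$-linear map $h:\mathcal C_j\to\mathcal C_{j+1}$ with
$$dh+hd=\text{inclusion}-\varepsilon_F.$$
So the restriction of a cycle $f\in\mathcal Q_{j+1}$ is homotopic to $f|_\Omega\circ\varepsilon_F$. The map $f|_\Omega$ is determined by $f(1)$, and $f(1)=0$ if $f$ has negative degree. ∎

In particular, the local retractions $\varepsilon_F$ define a single global section of $\mathcal H^0(\mathcal Q_{p-2})$.

## 4. Proof of Theorem 1

**Lemma 4.1 (gluing).** *Let $Q_0\to Q_1\to\dots\to Q_r$ be maps of bounded complexes of abelian sheaves on $X$, each zero on cohomology sheaves of negative degree. Let $K',K$ be bounded complexes of modules over a sheaf of commutative rings $R$, and let $Q_r\to\mathcal Hom_R^\bullet(K',K)$ be a map of complexes. Let $\varepsilon\in\Gamma(X,\mathcal H^0(Q_0))$ be a section whose local representing cycles map to quasi-isomorphisms $K'\to K$.*

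*These data determine isomorphisms $\tau_{[a,b]}K'\simeq\tau_{[a,b]}K$ in $D(R)$ for $b-a\le r$, locally induced by those quasi-isomorphisms. If $\dim X\le r+1$, then $K'\simeq K$.*

*Proof.* Replace each $Q_i$ by $\tau_{\le0}Q_i$. We construct classes $\varepsilon_i\in H^0(X,\tau_{\ge-i}Q_i)$, starting with $\varepsilon_0=\varepsilon$.

The map $\tau_{\ge-i-1}Q_i\to\tau_{\ge-i-1}Q_{i+1}$ kills the subcomplex $\mathcal H^{-i-1}(Q_i)[i+1]$. The quotient by this subcomplex maps quasi-isomorphically onto $\tau_{\ge-i}Q_i$. This gives a morphism
$$\tau_{\ge-i}Q_i\to\tau_{\ge-i-1}Q_{i+1}$$
in the derived category. Let $\varepsilon_{i+1}$ be the image of $\varepsilon_i$. On an open set where a cycle represents $\varepsilon$, the image of that cycle represents each $\varepsilon_i$.

Chain maps and maps of negative degree pass to canonical truncations. So there is a map of complexes
$$Q_r\to\tau_{\le0}\mathcal Hom_R^\bullet(K',K)\to\mathcal Hom_R^\bullet(\tau_{[a,b]}K',\tau_{[a,b]}K).$$
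If $b-a\le r$, the target vanishes in degrees $<-r$, and the map factors through $\tau_{\ge-r}Q_r$. Compose it with $\mathcal Hom^\bullet\to R\mathcal Hom$. The image of $\varepsilon_r$ is then a morphism $\tau_{[a,b]}K'\to\tau_{[a,b]}K$ in $D(R)$. It is locally an isomorphism, hence an isomorphism.

The obstruction to lifting $\varepsilon_r$ to $H^0(X,Q_r)$ lies in $H^1(X,\tau_{\le-r-1}Q_r)$. This group is built from the groups $H^{m+1}(X,\mathcal H^{-m}(Q_r))$ with $m\ge r+1$. If $\dim X\le r+1$, they are zero by Grothendieck's vanishing theorem. A lift gives a morphism $K'\to K$ in $D(R)$ which is an isomorphism on cohomology sheaves. ∎

Let $E$ have level $\ell$. The connection on $CE$ makes $CE\otimes_{\mathcal O}\mathcal C_\ell$ a complex.

**Lemma 4.2.** *There is a functorial map of complexes $\Phi:\mathrm{DR}'(E)\to CE\otimes\mathcal C_\ell$ such that $(1\otimes\varepsilon_F)\Phi=s_F$ on every chart.*

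*Proof.* For $x\in E$, define on a chart
$$\Phi(x)=\sum_IF^*(L_Ix)\otimes p^{e_\ell(|I|)}z^{[I]}\in CE\otimes\mathcal A_\ell.\tag{4.1}$$
The sum is locally finite. Its image in $CE\otimes\mathcal A$ is $\sum F^*(D_Ix)\otimes z^I$. This is the image of $q'^*x$ under the Taylor isomorphism $q'^*E\to q^*F^*E=q^*CE$. So this image is independent of the chart and $\mathcal O'$-linear in $x$.

We claim that $\Phi(x)$ itself has these two properties. By Lemma 2.1 it suffices to treat the modules $M/p^n$ for a lattice $M$, for all $n$ at once. On a chart, both $CE\otimes\mathcal A_\ell$ and $CE\otimes\mathcal A$ are direct sums of copies of $F^*E$ indexed by $I$. The map between them multiplies the $I$-th copy by the nonzero constant $p^{e_\ell(|I|)}/I!$. The cancellation principle proves the claim.

Let $1_i$ denote the $i$-th unit multi-index. In $\mathcal D_\ell$ we have
$$\theta_iL_I=L_I\theta_i=p^{e_\ell(|I|+1)-e_\ell(|I|)}L_{I+1_i}.$$
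Differentiating the two tensor factors in (4.1) therefore gives
$$\nabla\Phi(x)=\sum_i\Phi(\theta_ix)(\zeta_i+dz_i).$$
By (3.1), the formula $\Phi(x\otimes\omega)=\Phi(x)\,p^{-i}q'^*\omega$, for $i$-forms $\omega$, defines a map of complexes. Setting $z=dz=0$ gives $s_F$. ∎

*Proof of Theorem 1.* Apply Lemma 4.1, with $r=p-2-\ell$ and $R=W_n$, to
$$\mathcal Q_{p-2}\to\dots\to\mathcal Q_\ell\to\mathcal Hom^\bullet_{W_n}(\mathrm{DR}'(E),\mathrm{DR}(CE)).$$
The last map is $f\mapsto(1\otimes f)\Phi$, and $\varepsilon$ is the common class of the $\varepsilon_F$. Lemmas 3.2 and 4.2 verify the hypotheses, since $s_F$ is a quasi-isomorphism. The class $\varepsilon_r$ depends neither on $E$ nor on $n$, which gives functoriality. ∎

## 5. Proof of Theorem 3

In this section $p$ is arbitrary, and $\mathcal O,\Omega,\mathcal O',\Omega'$ refer to $X$ and $X'$. Charts use local Frobenius liftings modulo $p^2$. The transform $CE$ is given by the formulas of §2, with $D_I=\theta^I/I!$ for $|I|<p$ and $D_I=0$ otherwise [LSZ]. The other sign convention, $\theta\mapsto-\theta$, gives an isomorphic Higgs complex.

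For a module $P$ with integrable connection and $p$-curvature $\psi:P\to P\otimes_{\mathcal O'}\Omega^1_{X'}$, put
$$\mathcal K(P)=\Omega\otimes_{\mathcal O}P\otimes_{\mathcal O'}\Omega'.$$
With the total differential formed from $\nabla$ and $\psi$, this is a differential graded $\Omega$-module.

Let $\overline{\mathcal A}$ be the algebra of functions on the torsor of Frobenius liftings [OV, §1]. On a chart it is $\mathcal O[z]$, with $\nabla z_i=-\zeta_i$ and $\psi=\sum\partial_{z_i}\otimes dt_i$ [OV, Proposition 1.5]. A change of chart is affine in $z$. Let $\overline{\mathcal A}_j$ be the submodule of polynomials of degree $\le j$.

In $\mathcal K(\overline{\mathcal A})$ we have $dt_i=\zeta_i+dz_i$. So for $j\le p-1$, the module $\mathcal K(\overline{\mathcal A}_j)$ has the $\Omega$-basis $z^{[I]}dz_J$ with $|I|\le j$. The proof of Lemma 3.2 applies unchanged to
$$\overline{\mathcal Q}_j=\mathcal Hom^\bullet_\Omega(\mathcal K(\overline{\mathcal A}_j),\Omega).$$
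As in Lemma 4.2, the Taylor map $x\mapsto\sum_{|I|\le\ell}F^*(\theta^Ix)\otimes z^{[I]}$ extends to an $\mathcal O'$-linear map of complexes
$$\Phi:\mathrm{DR}'(E)\to CE\otimes\mathcal K(\overline{\mathcal A}_\ell),\qquad (1\otimes\varepsilon_F)\Phi=s_F.$$
The extra degree comes from starting the gluing at $j=p-1$.

**Lemma 5.1.** *There is a global section $\varepsilon$ of $\mathcal H^0(\overline{\mathcal Q}_{p-1})$ locally represented by cycles $f$ with $f(1)=1$.*

*Proof.* Work on a chart. The ring $D$ of crystalline differential operators is an Azumaya algebra over $S=\operatorname{Sym}T_{X'}$, which acts by $p$-curvature [BMR], [OV, Theorem 2.1]. It is free as a left module over $F^*S=\mathcal O\otimes_{\mathcal O'}S$. Let $\mathfrak m\subset S$ be the augmentation ideal.

By the formula for $\psi$, the $\mathcal O$-dual $B_{p-1}$ of $\overline{\mathcal A}_{p-1}$ is a $D$-module which is free of rank one over $F^*S/\mathfrak m^p$. It is projective over $S/\mathfrak m^p$, hence over the Azumaya algebra $D/\mathfrak m^p$.

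Finitely generated projective modules, and isomorphisms between them, lift across nilpotent ideals. So $B_{p-1}$ extends to a compatible system of projective $D/\mathfrak m^{j+1}$-modules $B_j$. Any two such systems are isomorphic by an isomorphism inducing the identity on $B_{p-1}$. Each $B_j$ is projective over $F^*S/\mathfrak m^{j+1}$, hence free of rank one, and the generators can be chosen compatibly.

Put $P=\varinjlim B_j^\vee\supset\overline{\mathcal A}_{p-1}$. Then $(P\otimes\Omega',\psi)$ is isomorphic to the de Rham complex of a divided power polynomial algebra over $\mathcal O$. Its quotient by $\mathcal O$ therefore has an $\mathcal O$-linear contracting homotopy $h$.

Extend $h$ by graded $\Omega$-linearity to $\mathcal K(P)/\Omega$. The map $dh+hd$ is an $\Omega$-linear chain map congruent to the identity modulo $\Omega^{\ge1}$. So it is an automorphism, and $\mathcal K(P)/\Omega$ is contractible. The inclusion $\Omega\to\mathcal K(P)$ splits as a map of graded $\Omega$-modules. It follows that it has a differential graded retraction, unique up to homotopy.

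Restrict this retraction to $\mathcal K(\overline{\mathcal A}_{p-1})$. By the uniqueness of the system $(B_j)$, its homotopy class is independent of all choices and compatible with shrinking the chart. These classes therefore glue. ∎

For a local representative $f$ of $\varepsilon$, the map $(1\otimes f)\Phi$ is a quasi-isomorphism. Indeed, it is functorial in $E$, and both complexes are exact functors of $E$. So we may assume $\theta=0$. In that case $\Phi$ lands in $CE\otimes\mathcal K(\overline{\mathcal A}_0)$, and Lemma 3.2(2) shows that $(1\otimes f)\Phi$ is homotopic to $s_F$.

Now apply Lemma 4.1 to $\overline{\mathcal Q}_{p-1}\to\dots\to\overline{\mathcal Q}_\ell$, with $r=p-1-\ell$ and $R=\mathcal O'$. This proves Theorem 3. ∎

## 6. Proof of Theorem 2

Let $p$ be odd and $k=\overline{\mathbb F}_p$. We first find a discrepancy in $H^0$ on a curve, for a filtration of length $p-1$. We then move it into $H^r$ of a family of abelian varieties.

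### Step 1. Rees modules and a Shimura curve

Let $N$ be a vector bundle with integrable connection and a Griffiths-transversal filtration by subbundles $N=N^0\supset\dots\supset N^{j+1}=0$. Put
$$\widetilde N=\sum_ip^{-i}N^i\subset N[1/p],\qquad\theta=p\nabla.$$
This construction commutes with tensor products, and $\theta^I\widetilde N\subset p^{|I|-j}\widetilde N$.

If $j\le p-1$, the operators $D_I=\theta^I/I!$ preserve $\widetilde N$ and tend to zero, so $C(\widetilde N/p^n)$ is defined. If $j\le p-2$, then $\widetilde N$ is a lattice of level $j$.

Take an indefinite quaternion division algebra over $\mathbb Q$ split at $p$. Let $\mathfrak Y/W$ be a connected component of its Shimura curve, at a sufficiently small level prime to $p$. Let $\mathfrak A\to\mathfrak Y$ be the universal abelian surface. We use the following standard facts [Bu], [DT].

- $\mathfrak Y$ is a smooth projective curve of genus at least $2$.
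- As a filtered connection, $H^1_{\rm dR}(\mathfrak A/\mathfrak Y)=H\oplus H$, where $H$ has rank two and $\mathrm{Fil}^1H$ is a line bundle.
- The Kodaira–Spencer map $\mathrm{Fil}^1H\to(H/\mathrm{Fil}^1H)\otimes\Omega^1_{\mathfrak Y}$ is an isomorphism.

These facts persist on connected finite étale covers. Every smooth projective curve of genus at least $2$ over $k$ has a non-ordinary connected finite étale cover [Ra]. Such covers lift to $W$. We may therefore assume that the special fibre $Y$ is not ordinary.

Write $\widetilde H$ for the Rees module of $H'$. For a local Frobenius lifting, the crystalline Frobenius $F^*H'\to H$ is horizontal and compatible with Taylor isomorphisms. Its image contains $pH$, and its kernel modulo $p$ is $F^*\mathrm{Fil}^1H'$. So it extends to an isomorphism $F^*\widetilde H\to H$, and
$$C(\widetilde H/p^n)\simeq H/p^n.\tag{6.1}$$

Let $U=\operatorname{Sym}^{p-1}H'$. For $\eta\in H^0(\mathfrak Y',\Omega^1)$ and $\lambda\in W$, let $V$ be $U^\vee$ with connection $\nabla+\lambda\eta$ and trivial filtration. Put $N=U\otimes V$, so that $\widetilde N=\operatorname{Sym}^{p-1}\widetilde H\otimes\widetilde V$.

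**Proposition 6.1.** *For suitable $\eta$ and $\lambda$, the module $H^0(\mathrm{DR}'(\widetilde N/p^p))$ has length $p$, while $H^0(\mathrm{DR}(C(\widetilde N/p^p)))$ has length at most $p-1$.*

We prove this in Steps 2–4.

### Step 2. The kernel of $\theta$

Let $G=N/N^1=\mathcal Hom(U,U/U^1)$, and let $u_0\in H^0(G)$ be the projection. By the Kodaira–Spencer isomorphism, $G/\mathcal O'u_0$ is an iterated extension of the line bundles $T_{\mathfrak Y'}^{\otimes i}$ with $1\le i\le p-1$. These have negative degree. Hence
$$H^0(G/p^m)=W_m\,u_0,\qquad H^1(Y',\mathcal O)\hookrightarrow H^1(G/p).\tag{6.2}$$

For $1\le i\le p-1$, the map $\operatorname{gr}^iN\to\operatorname{gr}^{i-1}N\otimes\Omega^1$ induced by $\nabla$ is $i$ times a Kodaira–Spencer isomorphism. So $\nabla:N^1\to(N/N^{p-1})\otimes\Omega^1$ is bijective. Every local section $u$ of $G$ thus has a unique lift $\widehat u\in N$ with
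$$\nabla\widehat u\in N^{p-1}\otimes\Omega^1.$$

The graded maps of $\theta$ on $\widetilde N$ are isomorphisms in the same range. So the kernel of $\theta$ on $\widetilde N/p^p$ injects into $G/p^p$. On the other hand,
$$\theta\widehat u\in pN^{p-1}\otimes\Omega^1\subset p^p\widetilde N\otimes\Omega^1.$$
Thus $u\mapsto\widehat u$ identifies $G/p^p$ with this kernel. By (6.2), its module of global sections has length $p$.

### Step 3. The horizontal sections of the transform

Let $\mathcal G$ be the sheaf of horizontal sections of $C(\widetilde N/p^p)$. Choose a cover by charts $(F_\alpha,t_\alpha)$. On each chart, (2.2) and Step 2 identify $\mathcal G$ with $G/p^p$. We compute the gluing.

Write $\nabla_\alpha$ for the action of $\partial/\partial t_\alpha$ on $N$. For $1\le m<p$ we have $\nabla_\alpha^m\widehat u\in N^{p-m}\subset p^{p-m}\widetilde N$. For $m>p$ we have $v(p^m/m!)\ge p$. Since $D_m=(p^m/m!)\nabla_\alpha^m$, we obtain modulo $p^p\widetilde N$
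$$D_m\widehat u\equiv0\quad(m\ne0,p),\qquad D_p\widehat u\equiv-p^{p-1}\nabla_\alpha^p\widehat u.$$

Let $B_\alpha(u)\in G/p$ be the image of $\nabla_\alpha^p\widehat u$. Let $c_{\alpha\beta}\in\mathcal O_Y$ be the reduction of $(F_\beta^*t_\alpha-F_\alpha^*t_\alpha)/p$. Its base change $c'_{\alpha\beta}\in\mathcal O_{Y'}$ satisfies $F^*c'_{\alpha\beta}=c_{\alpha\beta}^p$. By (2.1), the transition map from chart $\beta$ to chart $\alpha$ is
$$u\mapsto u-p^{p-1}c'_{\alpha\beta}B_\alpha(u).$$
So there is an exact sequence
$$0\to G/p\to\mathcal G\to G/p^{p-1}\to0.$$
Up to sign, its connecting map sends $u_0$ to
$$o(\lambda)=[c'_{\alpha\beta}B_\alpha(u_0)]\in H^1(G/p).$$
If $o(\lambda)\ne0$, then (6.2) gives $\operatorname{length}H^0(\mathcal G)\le1+(p-2)=p-1$.

### Step 4. The obstruction is nonzero

Work modulo $p$. Write $\eta=f_\alpha\,dt_\alpha$, and split the filtration of $N$ on the chart. Then
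$$\nabla_\alpha=\kappa+\lambda f_\alpha+\delta.$$
Here $\kappa:\operatorname{gr}^i\to\operatorname{gr}^{i-1}$ is the graded isomorphism of Step 2, and $\delta$ preserves the filtration. Neither depends on $\lambda$.

Solve the equations for $\widehat u_0$ one component at a time. Its component in $\operatorname{gr}^i$ is a polynomial in $\lambda$ of degree at most $i$, whose term of degree $i$ is $(-\lambda f_\alpha)^i\kappa^{-i}u_0$. It follows that
$$\nabla_\alpha\widehat u_0=\lambda^pf_\alpha^p\kappa^{1-p}u_0+(\text{lower powers of }\lambda)\quad\text{in }N^{p-1}/p.$$
The map $N^{p-1}\to G$ induced by $\nabla_\alpha^{p-1}$ is $\kappa^{p-1}$. Hence $B_\alpha(u_0)$ is a polynomial of degree at most $p$ in $\lambda$, and its coefficient of $\lambda^p$ is $f_\alpha^pu_0$.

Since $k$ is infinite, each coefficient of the polynomial cochain $c'_{\alpha\beta}B_\alpha(u_0)$ is a cocycle. Thus $o(\lambda)$ is a polynomial in $\lambda\in k$, whose coefficient of $\lambda^p$ is $[c'_{\alpha\beta}f_\alpha^p]\,u_0$. The class $[c'_{\alpha\beta}f_\alpha^p]$ is the base change to $Y'$ of
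$$\gamma(\eta)=[c_{\alpha\beta}F^*f_\alpha]\in H^1(Y,\mathcal O).$$

By the construction in [DI, §2], the composite
$$H^1(Y',\mathcal O)\oplus H^0(Y',\Omega^1)\xrightarrow{\sim}H^1_{\rm dR}(Y)\twoheadrightarrow H^1(Y,\mathcal O)$$
is $(F^*,\pm\gamma)$. As $Y$ is not ordinary, $F^*$ is not surjective, so $\gamma\ne0$. Every one-form on $Y'$ lifts to $\mathfrak Y'$, so we may choose $\eta$ with $\gamma(\eta)\ne0$. By (6.2), the polynomial $o$ is then nonzero. Choose $\lambda$ with $o(\lambda)\ne0$. This proves Proposition 6.1. ∎

### Step 5. Lowering the level

Recall that $r=p-1-\ell$. Let $g:\mathfrak X\to\mathfrak Y$ be the $r$-fold fibre power of $\mathfrak A$. Put
$$M_0=\operatorname{Sym}^\ell\widetilde H\otimes\widetilde V,\qquad M=g'^*M_0.$$
Then $M$ is the Rees module of a filtered connection of length $\ell$, so it is a lattice of level $\ell$.

The relative de Rham cohomology of $g$ is $\Lambda^i(H^{\oplus2r})$. We claim that the relative cohomology of $(\Omega^\bullet_{\mathfrak X'/\mathfrak Y'},pd)$ is
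$$R_i=\Lambda^i(\widetilde H^{\oplus2r}),$$
with $p$-connection $p\nabla$.

To see this, identify the complex with the subcomplex $(p^{-j}\Omega^j)_j$ of the relative de Rham complex with $p$ inverted. Its Hodge spectral sequence has locally free first page and degenerates after inverting $p$, so it degenerates. Its cohomology is therefore a lattice with graded pieces $p^{-j}\operatorname{gr}^j$. This lattice contains $p^{-j}\mathrm{Fil}^j$, because $p^{-j}\Omega^{\ge j}$ is a subcomplex. So it is the Rees module. The same rescaling of the absolute complex identifies the Gauss–Manin operator with $p\nabla$.

The $R_i$ are locally free, so this computation commutes with tensoring by $M_0/p^p$. By (6.1), the Leray spectral sequences (constructed as in [Ka, §3]) for $\mathrm{DR}'(M/p^p)$ and $\mathrm{DR}(C(M/p^p))$ have terms $E_2^{a,i}$ equal respectively to
$$H^a\big(Y,\mathrm{DR}'(M_0\otimes R_i/p^p)\big)\quad\text{and}\quad H^a\big(Y,\mathrm{DR}(C(M_0\otimes R_i/p^p))\big).$$
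Only $0\le a\le2$ occurs. Multiplication by $-1$ on the abelian scheme acts on $E_2^{a,i}$ by $(-1)^i$. Since $p$ is odd, $d_2=0$, and both sequences degenerate.

For $i\le r$ we have $\ell+i<p$. Young symmetrizers therefore decompose $M_0\otimes R_i$ into summands
$$\operatorname{Sym}^j\widetilde H\otimes(\det\widetilde H)^{\otimes m}\otimes\widetilde V,\qquad j+2m=\ell+i.$$

A summand with $j\le p-2$ is a lattice of level $j$. By Theorem 1(b), applied to the curve, it contributes the same length to the two spectral sequences.

A summand with $j=p-1$ is $\widetilde N$. It occurs only for $i=r$, so in total degree $r$ it contributes its $H^0$. It does occur, because $R_r$ has $\operatorname{Sym}^r\widetilde H$ as a direct summand. Proposition 6.1 now gives the strict inequality of Theorem 2, on a variety of dimension $2r+1$.

### Step 6. Lowering the dimension

Let $\mathfrak Z\subset\mathfrak X$ be a smooth hypersurface section of sufficiently large degree. It exists by Bertini's theorem over $k$, after lifting an equation. We claim that restriction to $\mathfrak Z$ preserves $H^i$ of both complexes for $i<\dim Z$.

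Let $\mathcal V$ be the coefficient bundle of either complex modulo $p$; for $\mathrm{DR}'$, add primes in what follows. Serre vanishing and duality give
$$H^a(X,\mathcal V\otimes\Omega_X^j(-mZ))=0\qquad(a<\dim X,\ m\ge1).$$
The restriction and conormal sequences then give, by induction on $j$,
$$H^a(Z,\mathcal V\otimes\Omega_Z^j(-mZ))=0\qquad(a+j<\dim Z,\ m\ge1).$$

The kernel of $\Omega_X^j\to\Omega_Z^j$ is an extension of $\Omega_Z^{j-1}(-Z)$ by $\Omega_X^j(-Z)$. After tensoring with $\mathcal V$, it therefore has no $H^a$ for $a+j\le\dim Z$. The same holds modulo $p^p$ by dévissage. So the kernel of the restriction map of complexes has no hypercohomology in degrees $\le\dim Z$, which proves the claim.

Since $C$ commutes with restriction, we may repeat this until the dimension is $r+1=p-\ell$. This proves the inequality in Theorem 2.

Finally, $H^r(X,K)=H^r(X,\tau_{[0,r]}K)$ for a complex $K$ in nonnegative degrees. So neither the truncations $\tau_{[0,r]}$ nor the full complexes are isomorphic. ∎

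The example has $n=p$ and nontrivial coefficients. We do not determine whether the extra degree is always available for $1<n<p$, or for trivial coefficients.

## 7. Proof of Theorem 4

We use the notation of [Xu, §§7–9]. For a $k$-scheme $T$, the closed subscheme $\underline T$ is defined by the sections whose $p$-th power is zero, and $f_{T/k}:T\to\underline T'$ is induced by Frobenius.

An object of $\mathscr E'$ is a triple $(U',\mathfrak T,u)$, with $\mathfrak T$ a flat formal $W$-scheme and $u:T\to U'$ an affine morphism from its special fibre to an open subset of $X'$. For $\underline{\mathscr E}$ one takes instead affine morphisms $\underline T\to U\subset X$. The Cartier equivalence is induced by the functor
$$\rho:\underline{\mathscr E}\to\mathscr E',\qquad (U,\mathfrak T,u)\mapsto(U',\mathfrak T,u'\circ f_{T/k}).$$

The statements [Xu, 8.9, 9.3, 9.5, 9.9] are proved for arbitrary $k$-schemes. In the proofs of [Xu, 9.2, 9.12, 9.13], smoothness enters only through Lemma 9.8 there. Part (ii) of that lemma follows from part (i) by base change. It therefore suffices to prove part (i) in the following generality.

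**Lemma 7.1.** *Let $U$ be affine of finite type over $k$. Every object $(U',\mathfrak T,u)$ of $\mathscr E'$ has an fppf covering by a single object of the form $\rho(U,\mathfrak Z,y)$.*

*Proof.* Write $U'=\operatorname{Spec}A'$ and $\mathfrak T=\operatorname{Spf}B$. Choose generators $a_1,\dots,a_m$ of the $k$-algebra $A'$, and lifts $b_i\in B$ of the $u^*a_i$. Put
$$\mathfrak Z=\operatorname{Spf}\big(B[x_1,\dots,x_m]/(x_i^p-b_i)_{1\le i\le m}\big).$$
This is finite free of rank $p^m$ over $\mathfrak T$. So it is flat over $W$, and it is an fppf covering of $\mathfrak T$.

The map $f_{Z/k}^*:\mathcal O(\underline Z')\to\mathcal O(Z)$ is injective. Its image is the $k$-subalgebra of $p$-th powers. The composite $A'\to B/p\to\mathcal O(Z)$ sends $a_i$ to $x_i^p$, so it factors through this subalgebra.

We obtain a $k$-morphism $\underline Z'\to U'$. Since $k$ is perfect, it is the base change $y'$ of a morphism $y:\underline Z\to U$. This morphism is affine, and $y'\circ f_{Z/k}$ is the composite $Z\to T\to U'$. Hence $\rho(U,\mathfrak Z,y)\to(U',\mathfrak T,u)$ is the required covering. ∎

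This proves Theorem 4.
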